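\documentclass{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{remark}
\newtheorem{claim}{Claim}

\def\Tbb{\mathbb{T}}
\def\Zbb{\mathbb{Z}}
\def\Qbb{\mathbb{Q}}
\def\Cbb{\mathbb{C}}
\def\Kbb{\mathbb{K}}
\def\Pbb{\mathbb{P}}
\def\cT{\mathcal{T}}
\def\cP{\mathcal{P}}
\def\cN{\mathcal{N}}
\def\cO{\mathcal{O}}
\def\cZ{\mathcal{Z}}
\def\cE{\mathcal{E}}
\def\cL{\mathcal{L}}
\newcommand{\G}{\mathrm{SL}_2(\mathbb{C})}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title{Adjoint Reidemeister torsions of small knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Reidemeister torsion, character variety, small knot, normal surface, Bruhat--Tits tree}

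\begin{abstract}
We prove the vanishing conjecture of Gang, Kim and Yoon, for all slopes, for every hyperbolic knot whose exterior contains no closed essential surface. We also prove a vanishing identity for Dehn surgeries on these knots.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be the exterior of a knot $K$ in $S^3$ and $\gamma$ a slope on $\partial M$. The \emph{adjoint Reidemeister torsion} $\Tbb_\gamma$ of \cite{Por} is a function on the $\gamma$-regular part of the variety $X_M$ of irreducible $\G$-characters of $\pi_1(M)$. In the 3d--3d correspondence, its power sums over a fiber of the trace function $\tr_\gamma:X_M\to\Cbb$ compute twisted indices \cite{BGP,GKP}. From this, Gang, Kim and Yoon \cite{GKY} derived the conjecture that
\begin{equation}\label{eqn:conj}
\sum_{\chi_\rho\in\tr_\gamma^{-1}(c)}\frac{1}{\Tbb_\gamma(\chi_\rho)}=0\quad\textrm{for generic }c\in\Cbb
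\end{equation}
whenever $M$ is hyperbolic and all components of $X_M$ are curves.

The identity has been proved for the figure-eight knot \cite{GKY}, for hyperbolic twist knots \cite{Yoo1}, for hyperbolic two-bridge knots with $\gamma$ a meridian \cite{Yoo2}, and for hyperbolic once-punctured torus bundles of tunnel number one \cite{TY}; see \cite{PY,MY} for variants. These proofs write down equations for $X_M$, recognize the torsion as a Jacobian, and count degrees in order to apply the Euler--Jacobi theorem. They do not explain how hyperbolicity enters.

We call $K$, or $M$, \emph{small} if every closed incompressible surface in $M$ is boundary parallel. This is the standard topological condition which forces the components of $X_M$ to be curves \cite{CCGLS}. We prove the conjecture under this condition.

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:int1}
The equation \eqref{eqn:conj} holds for every small hyperbolic knot and every slope for which its terms are defined.
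\end{theorem}

This covers, for instance, all hyperbolic Montesinos knots with at most three rational tangles \cite{Oer}. The remaining non-trivial small knots are the torus knots, whose meridional sum is $\pm2$ \cite{TY}. Thus the identity characterizes hyperbolicity among non-trivial small knots. We make no claim about knots which are not small.

There is an analogous conjecture for closed hyperbolic manifolds \cite{BGP,GKP}. Wakijo \cite{Wak} verified it for the $p/1$- and $1/q$-surgeries on $4_1$, and also studied the $1/q$-surgeries on $5_2$.

\begin{theorem}[Theorem \ref{thm:main2}]\label{thm:int2}
Let $K$ be a small hyperbolic knot. Consider the slopes $p/q$ such that no $p$-th root of unity is a root of the Alexander polynomial of $K$. For all but finitely many of them, the sum of the inverse adjoint torsions of the irreducible characters of $S^3_{p/q}(K)$ is zero whenever its terms are defined.
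\end{theorem}

The sum \eqref{eqn:conj} is the trace of a 1-form, the torsion form of \cite{Mar,Ben}. B\'enard \cite{Ben} bounded its order at certain ideal points from above, using the Euler characteristic of a dual surface in the sense of Culler and Shalen \cite{CS}. We need a bound from below, and we obtain it on an ambient space. We present the characters as the zeros of a section of a vector bundle on a smooth variety, and extend the bundle to part of a compactification. To do so we choose a map to the Bruhat--Tits tree of each relevant valuation. The logarithmic order of the form is then at least $-\chi$ of the dual surface, and this is where hyperbolicity is used.

The main difficulty is that closed compressible surfaces may create extra curves of zeros at infinity. We avoid them by choosing the map which minimizes a perturbation of $-\chi$. The study of this minimizer adapts the cut-and-paste arguments of \cite{Thu,FO,JO} and uses parallelity bundles as in \cite{Lac}.

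Section \ref{sec:basic} expresses the torsion as a residue and collects facts on valuations. Section \ref{sec:small} begins with the precise statements. The compactification is built in Sections \ref{sec:sections}--\ref{sec:compact}, and the two theorems are deduced in Sections \ref{sec:proof1} and \ref{sec:proof2}.

\section{Preliminaries: the adjoint Reidemeister torsion}\label{sec:basic}

Throughout, $M$ is a compact oriented 3-manifold whose boundary is a torus and whose interior is hyperbolic of finite volume. Generic means outside a finite set.

\subsection{Basic definitions}
Let $\g=\mathfrak{sl}_2$, with Killing form $\langle\cdot,\cdot\rangle$, and let $\mathfrak t$ be the line spanned by $P=\mathrm{diag}(1,-1)$. Let $\rho$ be an irreducible representation which is diagonal and non-central on $\pi_1(\partial M)$. We write $m_\delta$ for the upper left entry of $\rho(\delta)$, for $\delta\in\pi_1(\partial M)$. Consider the maps $F_i:H^i(M;\g_\rho)\to\Cbb$ given by
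\[F_1(a)=\langle P,a(\gamma)\rangle,\qquad F_2(a)=\langle P,a(\partial M)\rangle .\]
The representation is \emph{$\gamma$-regular} if both are isomorphisms. In that case $\Tbb_\gamma(\chi_\rho)$ is the sign-refined torsion of $C^*(M;\g_\rho)$ with respect to the classes $F_i^{-1}(1)$, see \cite{Por,Yoo2}. As in \cite{Yoo2}, an isomorphism $C^1\to C^2$ contributes its determinant. The sign refinement does not depend on $\rho$.

\subsection{The torsion as a residue}\label{sec:residue}
Fix a triangulation $\cT$ of $M$ and a subdivision $\cP$ of its 2-skeleton into polygons. We reserve the words \emph{edge} and \emph{face} for $\cT$, and call the cells of $\cP$ \emph{0-cells}, \emph{1-cells} and \emph{walls}. Attach a collar to $\partial M$ to obtain $M^+$. The \emph{chambers} are the tetrahedra and the universal cover of the collar, in which we fix a lift of each boundary wall.

A \emph{gluing datum} $g$ consists of a diagonal representation of $\pi_1(\partial M)$ and a matrix $g_W\in\mathrm{SL}_2$ for each cooriented wall $W$. It glues trivial bundles over the chambers into a flat bundle on the complement of the 1-cells in $M^+$. Let $u_\varepsilon$ be the holonomy around the 1-cell $\varepsilon$, based in an adjacent tetrahedron, and put $s_\varepsilon=\frac12(u_\varepsilon-u_\varepsilon^{-1})\in\g$. If $1+u_\varepsilon$ is invertible, then
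\begin{equation}\label{eqn:cayley}
u_\varepsilon-1=2(1+u_\varepsilon^{-1})^{-1}s_\varepsilon .
\end{equation}

The link of a 0-cell $p$ gives a relation $U_1\cdots U_k=1$. Here $U_i=h_iu_{\varepsilon_i}^{\pm1}h_i^{-1}$, and $h_i$ is a parallel transport within the link. Define $\beta:\bigoplus_\varepsilon\g\to\bigoplus_p\g$ by letting $\beta(\sigma)_p$ be the traceless part of
\[\sum_i \pm\, 2\,U_1\cdots U_{i-1}(1+U_i^{-1})^{-1}h_i\sigma_{\varepsilon_i}h_i^{-1}.\]
For $\sigma=s=(s_\varepsilon)$ the sum telescopes, so $\beta(s)=0$.

The gauge group $H$ has a factor $\mathrm{SL}_2$ for each tetrahedron and a diagonal torus for the collar. Consider the gluing data with irreducible holonomy and non-central peripheral holonomy, for which all $1+u_\varepsilon$ are invertible and $\beta$ is onto. Their quotient $X$ by $H$ is a smooth irreducible variety, and $s$ is a section of the vector bundle $E=\mathrm{Ker}\,\beta$ on $X$. If $N$ is the rank of $E$, then $\dim X=N+1$, because $\chi(M)=0$.

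When all $u_\varepsilon=1$, the cokernel of $\beta$ is $H^3(M,\partial M;\g_\rho)$, which vanishes for irreducible $\rho$. Hence the zeros of $s$ are the irreducible characters having a peripheral trace other than $\pm2$, together with a choice of peripheral eigenline.

Let $\mu,\lambda$ be a basis of $\pi_1(\partial M)$. We contract the invariant volume form $d\log m_\mu\wedge d\log m_\lambda\wedge\bigwedge_W dg_W$ with a basis of $\mathrm{Lie}\,H$ to obtain a volume form $\Omega$ on $X$. The standard volume element of $\g$ and the map $\beta$ give a generator $\epsilon$ of $\det E$. We put
\[\psi=\Omega\otimes\epsilon\in H^0(X;K_X\otimes\det E).\]

\begin{lemma}\label{lem:residue}
At a $\gamma$-regular zero, $s$ is transverse to the zero section. The Poincar\'e residue of $\psi/s$ there is $\kappa\, d\log m_\gamma/\Tbb_\gamma$, where the constant $\kappa\neq0$ does not depend on the zero.
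\end{lemma}
\begin{proof}
The cells dual to the tetrahedra and to the cells of $\cP$ decompose $M^+$ relative to $\partial M^+$. Give $\partial M^+$ its usual structure with four cells. Let $C'\subset C^*(M^+;\g_\rho)$ consist of the cochains which are $\mathfrak t$-valued on $\partial M^+$ and vanish on its 2-cell. By Weil's description of infinitesimal deformations \cite{Wei}, $C'$ is the complex
\[\mathrm{Lie}\,H\longrightarrow T_g\{\textrm{gluing data}\}\overset{ds}{\longrightarrow}\textstyle\bigoplus_\varepsilon\g\overset{\beta}{\longrightarrow}\bigoplus_p\g .\]
The quotient by $C'$ has two summands. One is $C^*(\partial M^+;\g/\mathfrak t)$, which is acyclic with constant torsion $\pm1$. The other is a copy of $\mathfrak t$ in degree 2, onto which $H^2(M;\g_\rho)$ maps isomorphically by $F_2$.

So the only cohomology of $C'$ is $H^1(M;\g_\rho)$, which proves transversality. By multiplicativity, the torsion of $C'$ with respect to the class $a$ with $d\log m_\gamma(a)=1$ is a constant multiple of $\Tbb_\gamma$. By the definition of $\psi$, this torsion is the inverse of the value of the residue on $a$.
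\end{proof}

\subsection{Valuations and trees}
A \emph{valued field} will be an algebraically closed field $\Kbb\supset\Cbb$ with a non-trivial valuation $v$ which is trivial on $\Cbb$. We write $\cO$, $\mathfrak m$ and $\Gamma$ for its ring, maximal ideal and value group. The homothety classes of lattices in $\Kbb^2$ form a $\Gamma$-tree $T$. A point $x\in T$ has an endomorphism ring $\mathrm{End}(x)$, with traceless part $\g_x$. Let $\xi$ be the end of $T$ given by the first basis vector, and let $b:T\to\Gamma$ be its Busemann function, decreasing toward $\xi$.

We use the following consequences of quantifier elimination for these fields, which goes back to Robinson; see \cite[Section 2.1]{HHM}.
\begin{enumerate}
\item[(V1)] A first-order statement true for the field of Puiseux series is true for every valued field. Every extension of valued fields is elementary.
\item[(V2)] A definable family of subsets of $\Gamma^k$ is given by Boolean combinations of finitely many affine inequalities, whose linear parts are rational and independent of the parameters.
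\item[(V3)] A first-order condition on given elements of $\Kbb$ is equivalent, for all $v$, to a fixed Boolean combination of conditions $v(a)\geq0$ with $a\in\Kbb$.
\end{enumerate}
A proper convex subgroup $\Gamma_0\subset\Gamma$ defines a valuation $v'$ with values in $\Gamma/\Gamma_0$. We call $v'$ a \emph{coarsening} of $v$, and $v$ a \emph{refinement} of $v'$. The tree of $v$ maps onto that of $v'$, with distances reduced modulo $\Gamma_0$.

\section{Adjoint Reidemeister torsion of small knots}\label{sec:small}

From now on $M$ is also small.

\begin{theorem}\label{thm:main}
Let $\gamma$ be a slope. Suppose that for generic $c$ every non-abelian representation with $\tr\,\rho(\gamma)=c$ is irreducible and $\gamma$-regular. Then for generic $c$ we have
\[\sum_{\chi_\rho\in\tr_\gamma^{-1}(c)}\frac{1}{\Tbb_\gamma(\chi_\rho)}=0 .\]
\end{theorem}

\begin{remark}\label{rmk:red}
For a knot in an integral homology sphere, a non-abelian reducible representation has $m_\mu^2$ equal to a root of the Alexander polynomial, by the theorem of Burde and de Rham. Such representations have finitely many characters. The hypothesis then only says that the terms of the sum are defined, and we obtain Theorem \ref{thm:int1}.
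\end{remark}

For a closed manifold and a representation with $H^*(\,\cdot\,;\g_\rho)=0$, we write $\Tbb(\chi_\rho)$ for the sign-refined adjoint torsion.

\begin{theorem}\label{thm:main2}
Let $K\subset S^3$ be a small hyperbolic knot. The following holds for all but finitely many slopes $p/q$. Suppose that no $p$-th root of unity is a root of the Alexander polynomial of $K$, and that $H^*(S^3_{p/q}(K);\g_\rho)=0$ for every irreducible $\rho$. Then
\[\sum_{\chi_\rho}\frac1{\Tbb(\chi_\rho)}=0,\]
where the sum runs over the irreducible characters of $S^3_{p/q}(K)$.
\end{theorem}

Since $M$ is irreducible and boundary irreducible, it has a 0-efficient triangulation \cite[Section 5]{JR}. We take this for $\cT$. It has a single vertex $*$, which lies on $\partial M$, and it contains no normal sphere. The subdivision $\cP$ will be specified in Section \ref{sec:charts}; it does not subdivide $\partial M$.

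We fix a rational number $\eta>0$, small enough for Proposition \ref{prop:ess}. This condition involves only $\cT$. We also take real \emph{weights} $\eta_0\in(0,\eta/4)$ and $\eta_e\in(\eta,2\eta)$, one for each edge $e$. For a surface $S$ we put
\[|S|=\sum_e\#(S\cap e),\qquad w(S)=\sum_e\eta_e\,\#(S\cap e),\qquad \phi(S)=w(S)-\chi(S).\]

\subsection{Labelings}\label{sec:sections}
Until Section \ref{sec:change}, $g$ is a gluing datum over the Puiseux field. It is defined over some $\Cbb((t^{1/n}))$, whose lattices form a simplicial subtree of $T$. We measure lengths in steps of this subtree.

Let $\partial_g$ be the normal multicurve meeting each boundary edge $e$ in $2|v(m_e)|$ points. It consists of parallel essential curves. A \emph{labeling} $f$ consists of a surface $S\subset M$, transverse to $\cP$ and with boundary $\partial_g$ up to normal isotopy, and a vertex of the tree for each component of the complement of $S$ in each chamber. Here $S$ is extended over the collar as a product. We require that:
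\begin{itemize}
\item the labels on the two sides of $S$ are adjacent;
\item $g_W$ carries the labels on one side of $W$ to those on the other;
\item the labels in the collar are $\pi_1(\partial M)$-equivariant.
\end{itemize}
Since $\mathrm{SL}_2$ acts without inversions, $S$ is two-sided. If $\partial_g\neq\emptyset$, the labels in the collar run along the peripheral axis without backtracking. Let $f(*)$ be the label of a fixed lift of $*$ to the collar.

Subdividing the tree $n$ times replaces $S$ by $n$ parallel copies. We regard the result as the same labeling, in new units. Summing over the components $C$ of $S$, we define
\[\Phi(f)=\sum_C\max\big(\phi(C),\tfrac12w(C)\big)+\eta_0\,b(f(*)),\qquad
\Phi_0(f)=\sum_C\max\big(\phi(C),0\big)+\eta_0\,b(f(*)).\]
No component is a disc, so both maxima equal $\phi(C)$ unless $C$ is a sphere. Let $\cN_r(f)$ be the set of labelings whose labels at the 0-cells are within $r$ of those of $f$, and whose path of labels along each 1-cell is at most $r$ longer than that of $f$.

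We call $f$ \emph{admissible} if $u_\varepsilon\in1+\mathfrak m\,\mathrm{End}(x)$ for every 1-cell $\varepsilon$ and every label $x$ along it. Then $u_\varepsilon$ fixes the neighbors of $x$. Hence the neighbors of the labels form a flat bundle over all of $M\setminus S$, the bundle of \emph{directions}. Along each side of $S$, the label of the other side is a flat direction. We say that it \emph{points across} $S$.

Compressing $S$ along a disc which misses the edges increases neither $\Phi$ nor $\Phi_0$. So we may replace the part of $S$ in each tetrahedron by discs with the same boundary, and extend the labels over them. We call the result \emph{reduced}. The value of $\Phi$ on a reduced labeling depends only on $f(*)$ and on how the arcs of $S$ in the faces pair up their endpoints. Closed curves in faces only give spheres of weight zero.

A \emph{fold} is a pair of consecutive points of $S$ on a 1-cell between which the path of labels turns back. We \emph{cancel} it by tubing $S$ along the 1-cell and reducing. If $f$ is admissible, we may do the same for consecutive points on an edge with 0-cells between them. These 0-cells then move by one step, and each 1-cell gains at most two points. Boundary edges have no folds.

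A cancellation raises $\Phi$ by at most 2. Call a fold on an edge \emph{trivial} if its two points lie on one disc of an adjacent tetrahedron. Its cancellation is achieved by an isotopy followed by reduction, so it lowers $\Phi$ by at least $\eta$ and does not raise $\Phi_0$. If there is no trivial fold, each disc meets each edge of its tetrahedron at most once. Then $S$ is normal, apart from spheres of weight zero, and $\Phi=\Phi_0$.

Put $J=\lceil2/\eta\rceil+2$. Let $\cL$ be the finite set of linear forms $\frac12\sum_e n_e\ell_e$ with $n_e\in\Zbb$ and $\sum|n_e|\leq2J+5$.

\begin{lemma}\label{lem:fold}
Let $f$ be reduced and admissible. Suppose that no sequence of at most $J$ cancellations on edges lowers $\Phi$. Then $S$ is normal, apart from spheres of weight zero. Moreover, the distance from each fold to either end of its edge is the value of a form in $\cL$ at $\ell_e=\#(S\cap e)$.
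\end{lemma}
\begin{proof}
There is no trivial fold, which gives the first assertion. Call the region of a face between two parallel arcs a \emph{strip}. If one end of a strip is a fold, so is the other, and cancelling one makes the other trivial.

Consider a class of folds connected by strips. If it had $J$ members, cancelling them in turn would change $\Phi$ by at most $2-(J-1)\eta<0$. So it has fewer. If its members were adjacent only to strips, they would fill out an $I$-bundle between closed components of $S$. Cancelling them all would delete these components and lower $\Phi$.

Hence each fold is connected by fewer than $J$ strips to a fold next to the central region of a face. The latter is at distance $\frac12(\ell_e+\ell_{e'}-\ell_{e''})$ from a corner. Crossing a strip preserves the distance to a corner, and changing the end of $e$ replaces a distance $a$ by $\ell_e-a$.
\end{proof}

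We next reduce to finitely many parameters. Choose at most $N_1$ points on each 1-cell not in $\partial M$, and triangulate each wall using these points and the 0-cells as vertices. Label the vertices in each chamber, compatibly with $g$. Require $f(*)$ to lie on the peripheral axis or, if $\partial_g=\emptyset$, in the peripheral fixed set. Sending each segment to a geodesic defines a reduced labeling, which we call \emph{tame}.

\begin{lemma}\label{lem:tame}
There is $N_1$, depending only on $\cP$ and $\eta$, with the following property. Every labeling can be replaced by a tame one with the same labels at the 0-cells, no more points on any 1-cell, and no larger $\Phi$.
\end{lemma}
\begin{proof}
Among the labelings with the last three properties, take a reduced one with the fewest points on the 1-cells and no closed curve inside a wall. We bound its folds.

Repeat the proof of Lemma \ref{lem:fold}, using only folds inside the 1-cells of edges, and only strips whose ends contain no 0-cell. This needs no admissibility. No fold is trivial, so each outermost region of a face contains a 0-cell of an edge. The regions which are not strips therefore have a bounded total number of sides. Hence there are boundedly many folds on the 1-cells of edges.

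Now let $\varepsilon$ be a 1-cell interior to a face. Cancelling a fold on $\varepsilon$ preserves the pairing of endpoints, unless the fold lies between two distinct arcs. By minimality all folds are of this kind, and so no curve meets $\varepsilon$ twice. The two arcs of a fold bound either a region which is not a strip, or a strip whose ends are folds. There are boundedly many such pairs.

In each wall, therefore, all but boundedly many regions are rectangles across which the labels do not turn back. Mark a point on every boundary interval of the other regions, and triangulate those regions and the bands of rectangles between them. This presents the labeling as a tame one.
\end{proof}

On tame labelings, $\Phi-\eta_0b$ is a continuous piecewise linear function of the distances between labels. Indeed, a curve on the boundary of a tetrahedron crosses each segment at most once, so there are finitely many types of disc. The number of discs of one type is the length of an intersection of oriented geodesic segments. This computes $\phi(S)$. The correction comes from the spheres with $w<4$. These have finitely many types, and since they are simply connected, their numbers are again lengths of intersections of intervals.

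The same data and formulas define tame labelings, admissibility and $\cN_r$ over any valued field. They also define $\Phi$ when the weights are rational. A tame labeling can be coarsened, and $\Phi$ commutes with coarsening.

\subsection{Charts}\label{sec:charts}
We now choose $\cP$ so that all the folds allowed by Lemma \ref{lem:fold} can be placed at 0-cells, continuously in $\ell=(\ell_e)$.

Suppose that on each tetrahedron $\Delta$ the numbers $\ell_e$ are the distances between four points spanning a tree $D_\Delta$. This is the case for a normal surface. Each face $F$ then has a tripod $D_F$, and each edge a segment $D_e$. On a segment of length $a$, the \emph{marks} are the endpoints and the numbers $\min(\max(L(\ell),0),a)$ for $L\in\cL$, listed in increasing order with repetitions. We mark $D_e$ for each interior edge, and each leg of $D_F$, measured from its corner, for each interior face. On a boundary edge we mark only the endpoints.

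Draw a tripod in each interior face $F$, cutting it into three triangles. Consider the triangle with side $e$. Let $a_0\leq\dots\leq a_p$ be the marks of $e$, and let $a'_0\leq\dots\leq a'_q$ be those of the two legs, viewed in $D_e$. Identify the triangle with $[0,p]\times[0,q]$, with its top and right sides collapsed to a point. The bottom side is $e$ and the left side is the pair of legs. The unit squares are the walls of $\cP$, which does not depend on $\ell$.

Interpolate the marks linearly and send $(i,j)$ to $\max(a_i,a'_j)$. This defines a map $F\to D_F$. Let $I_\varepsilon$ and $I_W$ be the images of the 1-cells and walls. For a boundary face $W$, put $I_W=D_W$; this is a segment when the boundary is $\partial_g$. The formula gives the following properties.
\begin{enumerate}
\item[(C1)] The images of the 0-cells depend continuously and piecewise linearly on $\ell$.
\item[(C2)] In an interior face, each $I_W$ lies in some $[a_i,a_{i+1}]$ or some $[a'_j,a'_{j+1}]$.
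\item[(C3)] The fibers of $F\to D_F$ are connected. Hence the walls of $F$ whose segments contain a given point are connected through 1-cells whose segments contain it.
\end{enumerate}

A \emph{chart} consists of such an $\ell$, with $\ell_e=2|v(m_e)|$ on the boundary edges, and maps $f_\Delta:D_\Delta\to T$ which are isometric on each $I_W$ and are matched on $I_W$ by $g_W$. For a boundary wall, this means that $g_Wf_\Delta$ sends the corners to the corresponding translates of a point $f(*)$. A chart is a tame labeling with normal surface $S$, and
\begin{equation}\label{eqn:chi}
\chi(S)=\sum_\varepsilon|I_\varepsilon|-\sum_W|I_W|+\sum_\Delta|D_\Delta| ,
\end{equation}
where bars denote lengths. Over a general valued field, \eqref{eqn:chi} and $|S|=\sum\ell_e$ are definitions.

A chart $f$ is \emph{stable} if it is admissible and minimizes $\Phi$ among the tame labelings in $\cN_r(f)$, for some $r>0$. Over the Puiseux field we may omit the word tame, by Lemma \ref{lem:tame}. Since $f$ is geodesic on the 1-cells, all labelings in $\cN_r(f)$ are admissible when $r$ is small.

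\subsection{Stable charts}\label{sec:stable}
Let $f$ be a stable chart with surface $S$. A \emph{competitor} is a triple $(S',d,\theta)$ as follows.
\begin{itemize}
\item $S'$ is a surface transverse to $S$ and $\cP$, whose boundary is a copy of $\partial_g$ disjoint from $\partial S$.
\item $d$ is a locally constant function $M\setminus(S\cup S')\to\Zbb_{\geq0}$ which changes by 1 across each surface. Around each curve of $S\cap S'$ its values are $(k,k+1,k+2,k+1)$ or $(0,1,0,1)$.
\item $\theta$ is a flat direction on $\{d>0\}\setminus S$ which does not jump across $S'$. On the side of $S$ where $d$ is larger, it points across $S$.
\end{itemize}
Any labeling $f'$ gives a competitor: $d$ is the distance between the two labels, and $\theta$ is the first step from $f$ toward $f'$.

\begin{proposition}\label{prop:min}
\begin{enumerate}[(a)]
\item If $D$ is a disc with $D\cap S=\partial D$ and $w(D)<1$, then $\partial D$ bounds a disc $D_1\subset S$ with $w(D_1)\leq w(D)$.
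\item Every competitor satisfies $\phi(S)\leq\sum_{C\subset S'}\max(\phi(C),0)\pm\eta_0d(*)$. The sign is negative exactly when $\theta(*)$ points toward $\xi$.
\item $f$ minimizes $\Phi$ among all labelings.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $f_n$ be labelings for the $n$-fold subdivision of the tree. Suppose that, in the new units, $f_n\in\cN_{O(1)}(f)$ and $\Phi(f_n)\leq n\Phi(f)+O(1)$. Then
\begin{equation}\label{eqn:relax}
\Phi_0(f_n)\geq n\Phi(f)\quad\textrm{for large }n.
\end{equation}
To see this, reduce $f_n$ and cancel trivial folds. Each step lowers $\Phi$ by $\eta$, so by stability the process stops after $O(1)$ steps. At that point $\Phi_0=\Phi\geq n\Phi(f)$, and $\Phi_0$ has never increased.

(a) Compress along $D$ the nearest of the $n$ copies of $S$. If $\partial D$ is essential in $S$, this changes $\Phi_0$ by at most $2w(D)-2<0$, except when a torus becomes a sphere. In that case its positive contribution also strictly decreases. So by \eqref{eqn:relax}, $\partial D$ bounds a disc $D_1\subset S$. The change is then $\max(w(D)-w(D_1),\,2w(D)-2)$, and this must be non-negative.

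(b) Take a disc $D$ of least weight among the discs in $S$ or $S'$ bounded by a curve of $S\cap S'$, and suppose $w(D)<1$. Passing to innermost discs and using (a), we may assume that $D\subset S$ and $D\cap S'=\partial D$. Surger $S'$ along $D$. Since $D$ is simply connected, $d$ and $\theta$ extend from a neighborhood of $\partial D$ to give a new competitor.

The surgery lowers the total value of $\phi$. If it splits off a sphere, the other piece has no larger $\phi$ than the old component, by the choice of $D$. So it does not increase $\sum\max(\phi(C),0)$. By induction on the number of double curves, we may assume that all such discs have weight at least 1.

Now subdivide $n$ times and move each label $d$ small steps in the direction $\theta$. The labels on the two sides of $S'$ are adjacent. Those on the two sides of $S$ are joined by a path of length $n-1$: it goes $d$ steps back to the old vertex on the side with smaller $d$, and then $n-d-1$ steps across. By the condition around double curves, we obtain a labeling $f_n\in\cN_{O(1)}(f)$. Its surface $S_n$ is a double-curve sum of $S'$ and $n-1$ copies of $S$. Thus $\phi(S_n)=(n-1)\phi(S)+\phi(S')$.

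A component of $S_n$ which stays in a tubular neighborhood of $S$ covers a component of $S$, so it is not a sphere. Hence $S_n$ has $O(1)$ spheres, and \eqref{eqn:relax} applies. A sphere made of more than one patch contains two disc patches, so it has $\phi\geq0$. The same holds for a sphere of $S'$ which meets $S$. Therefore $S_n$ and $S'$ have the same components with $\phi<0$, and \eqref{eqn:relax} is the required inequality.

(c) Apply (b) to the competitor of $f'$, noting that $b(f'(*))\geq b(f(*))\pm d(*)$.
\end{proof}

\begin{proposition}\label{prop:ess}
If $\eta$ is small enough in terms of $\cT$, then every component of $S$ is essential and has non-empty boundary. Moreover $|S|\leq-C_0\,\chi(S)$ for a constant $C_0$ independent of $g$ and $f$.
\end{proposition}
\begin{proof}
Cut $M$ along $S$ to obtain $R$. We call the two copies of $S$ in $\partial R$ horizontal. Thicken the union of the intervals, strips and slabs between consecutive points, parallel arcs and parallel discs of $S$. If $\partial S\neq\emptyset$, add a thin collar of the annuli $R\cap\partial M$. The result is an $I$-bundle $B\subset R$ whose frontier consists of vertical annuli.

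Up to normal isotopy, the closure $G$ of $R\setminus B$ belongs to a finite list determined by $\cT$. In this proof a disc $D$ is \emph{bounded} if $|D|$ is bounded in terms of $\cT$. We take $\eta$ so small that the bounded discs below have $w<1$.

\begin{claim}\label{claim1}
If a boundary curve $c$ of a frontier annulus bounds a disc in $S$, that disc is bounded.
\end{claim}
\begin{proof}
By the finiteness of the list, $c$ bounds a bounded disc $D'$ in $M$. All discs bounded by $c$ induce the same framing, so we may assume that $D'\cap S$ consists of $c$ and interior circles. If there are no interior circles, apply Proposition \ref{prop:min}(a).

Otherwise take a disc of least weight in $D'$ or $S$ bounded by an interior circle. As before, we may take it to be an innermost such disc in $S$. If it contains $c$, we are done. If not, surgery along it removes a circle from $D'$ without increasing $w(D')$, and we repeat.
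\end{proof}

Move into $G$ every component of $B$ having a horizontal boundary component inside such a disc. The enlarged $G$ still belongs to a finite list.

Suppose that one boundary curve of a remaining frontier annulus bounds a disc in $S$. Then so does the other, by Proposition \ref{prop:min}(a). The annulus and the two discs form a boundary sphere of $G$, and we call the annulus \emph{trivial}. Push these spheres into $G$, cut along them and cap off with balls. We obtain $R'=G'\cup B'$, where $B'$ is the $I$-bundle $B$ with its trivial annuli filled by copies of $D^2\times I$. The frontier annuli of $B'$ have boundary curves essential in $S$. Every component of the base of $B'$ has $\chi\leq0$, because $S$ has no spheres and the discs were moved into $G$.

\begin{claim}\label{claim2}
Along each fiber of $B$, the two directions pointing across $S$ are different.
\end{claim}
\begin{proof}
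If they agree along one fiber, they agree on its whole component of $B$. This component misses $\partial M$, where the labels do not backtrack. Move its label one step in the common direction. This replaces its horizontal boundary by its vertical boundary, and strictly lowers $w$. The only spheres created come from the trivial annuli. For the other components, $-\chi$ changes in total by $2\chi(Q)\leq0$, where $Q$ is the corresponding component of the base of $B'$. So $\Phi$ decreases, contrary to Proposition \ref{prop:min}(c).
\end{proof}

\begin{claim}\label{claim3}
$S$ is incompressible.
\end{claim}
\begin{proof}
Otherwise there is a compressing disc in $R$, and hence one in $R'$. Choose one meeting the frontier of $B'$ in the fewest curves. By the usual surgeries, all these curves are essential circles or spanning arcs of the annuli.

If there are arcs but no circles, an outermost arc cuts off a disc bounded by a fiber and a horizontal arc. Such a disc cannot lie in $B'$. So it lies in $G'$, and we may move it off the balls into $G$. It identifies the two directions along that fiber, contrary to Claim \ref{claim2}.

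In the other cases, the disc or an innermost subdisc lies in $G'$, and shows that the horizontal boundary of $G'$ compresses in $G'$. By the finiteness of the list, it then compresses along a bounded disc in $G$. The boundary of this disc is essential in $S$, since the frontier curves of $G'$ are. This contradicts Proposition \ref{prop:min}(a).
\end{proof}

Suppose that $S$ has a boundary parallel component. An outermost one cuts off a product region. If it is an annulus, the two directions along the peripheral axis agree, which is absurd. If it is a torus, we delete it by moving the label of that region one step. This lowers $w$ by more than $\eta$ and changes $\eta_0b$ by $\eta_0$, contrary to minimality.

Since $M$ is small, every component therefore has boundary. An incompressible surface with boundary on a torus is boundary incompressible unless it is a boundary parallel annulus. So the components are essential, and they have $\chi<0$ by hyperbolicity.

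It remains to bound $|S|$, and we may assume $S\neq\emptyset$. Let $T_S$ be the tree dual to $S$ in the universal cover. Straightening an ideal triangulation makes $S$ properly homotopic to a surface of area $2\pi|\chi(S)|$. Given $a\in\pi_1(M)$, fix a solid torus foliated by loops representing $a$. By the coarea formula, one of them meets the straightened surface in $O(|\chi(S)|)$ points. A lift of this loop meets the straightening of every lift of $S$ which separates its ends. So the translation length of $a$ on $T_S$ is $O(|\chi(S)|)$.

Apply this to the edges of $\cT$, viewed as loops, and to their pairwise products. By Helly's theorem for subtrees, some vertex of $T_S$ is moved $O(|\chi(S)|)$ by all the edges. The same then holds for its projection to the peripheral axis. Send $*$ to this projection and the edges to geodesics. We obtain a normal surface $S'$ with boundary $\partial_g$ and labels in $T_S$, such that $|S'|=O(|\chi(S)|)$.

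Let $d$ be the distance between these labels and the tautological ones. In a complementary region of $S$ in the universal cover, the first step in $T_S$ selects a lift of a component of $S$. Let $\theta$ be the flat direction pointing across that lift. It is well defined because the region is simply connected, by Claim \ref{claim3}. This gives a competitor, and it remains one after we subtract $\min d$ from $d$. Within a tetrahedron $d$ varies by at most $|S|+|S'|$, so now $d(*)\leq|S|+|S'|$. Proposition \ref{prop:min}(b) gives
\[\eta|S|\leq\phi(S)\leq O(|S'|)+\eta_0(|S|+|S'|),\]
and the bound follows since $\eta_0<\eta/4$.
\end{proof}

\begin{lemma}\label{lem:const}
Suppose $\partial_g=\emptyset$. An admissible chart is stable if and only if $S=\emptyset$ and the direction toward $\xi$ at $*$ is not invariant under $\pi_1(M)$.
\end{lemma}
\begin{proof}
For a stable chart, $S=\emptyset$ by Proposition \ref{prop:ess}. If the direction were invariant, moving all labels along it would lower $\Phi$.

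Conversely, let $f'$ be a labeling with surface $S'$ and $b(f'(*))<b(f(*))$. Then $\theta(*)$ points toward $\xi$. Since the edges generate $\pi_1(M)$, the distance $d$ vanishes somewhere on an edge. So $b(f(*))-b(f'(*))\leq|S'|$, and $\Phi(f')-\Phi(f)\geq(\eta/2-\eta_0)|S'|\geq0$.
\end{proof}

\begin{lemma}\label{lem:unique}
There are rational weights for which every $g$ has at most one stable chart.
\end{lemma}
\begin{proof}
First take weights which, together with 1, are linearly independent over $\Qbb$. Two stable charts have the same value of $\Phi=-\chi+\sum\eta_e\ell_e+\eta_0b$, hence the same $\ell$ and $b$. If $S\neq\emptyset$, then $b$ determines $f(*)$ on the axis. This determines all the labels, because every component of $M\setminus S$ meets $\partial M$. If $S=\emptyset$ and the charts differed, their midpoint would have smaller $b$. So the charts are equal.

For weights near these, the spheres with $w<4$ are the same. So $\Phi$ is the pairing of $(1,\eta_0,(\eta_e))$ with a fixed vector $\vec\Phi$ of rational piecewise linear functions. For a chart $f$ consider
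\[Y_f=\{(r,\ \vec\Phi(f')-\vec\Phi(f)) : f'\in\cN_r(f)\textrm{ tame}\}.\]
The second entry is $O(r)$. Indeed, the labels of $f'$ are within $O(r)$ of labels placed in order along the geodesics of $f$, and those define the surface of $f$. So stability of an admissible chart means that the pairing is non-negative on the germ of $Y_f$ at the origin.

By (V2), only finitely many germs occur as $g$ and $f$ vary, and they are cones. Choose rational weights so close to the given ones that each cone on which the pairing took a negative value still has this property. A chart stable for the rational weights is then stable for the original ones.
\end{proof}

\subsection{Change of valuation}\label{sec:change}
We fix weights as in Lemma \ref{lem:unique}. Being a stable chart is now a first-order condition. Recall also that $M$ has finitely many boundary slopes \cite{Hat}. By (V1), Lemma \ref{lem:const} and the following statements hold over every valued field.
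\begin{enumerate}
\item[(S1)] A stable chart is unique, and minimizes $\Phi$ among all tame labelings.
\item[(S2)] It satisfies $|S|\leq-C_0\chi(S)$.
\item[(S3)] If a stable chart exists, then $v(m_\alpha)=0$ for some boundary slope $\alpha$.
\end{enumerate}

\begin{proposition}\label{prop:change}
Let $g$ be a gluing datum over $\Kbb$, and let $v'$ be a coarsening of $v$.
\begin{enumerate}[(a)]
\item If the coarsening of a $v$-stable chart is admissible, then it is $v'$-stable.
\item Every $v'$-stable chart is the coarsening of a $v$-stable chart.
\end{enumerate}
\end{proposition}
\begin{proof}
A matrix which is congruent to 1 at a point of the tree of $v'$ is congruent to 1 at every point above it. So an admissible tame labeling for $v'$ lifts to one for $v$: lift the label of each vertex in one chamber and transport it by $g$. At $*$ we project the lift to the peripheral axis or fixed set, which moves it by an element of $\Gamma_0$.

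(a) The tame labelings near the coarsened chart are admissible, so they lift. Apply (S1) to the lifts and coarsen the inequality.

(b) We may assume $\Gamma_0\neq0$. Let $f_0$ be $v'$-stable, and let $y$ be a lift with no vertices other than the 0-cells. Let $h(r)$ be the infimum of $\Phi$ on the tame labelings in $\cN_r(y)$. By (V2) it exists, and it is a piecewise affine function with rational slopes.

The infimum is attained. In an elementary extension, it is attained up to an error smaller than every positive element of $\Gamma$. After coarsening that extension by the subgroup of such errors, it is attained exactly. So it is attained over $\Kbb$, by (V1).

By (S1) for $f_0$, we have $h(r)\equiv\Phi(y)$ modulo $\Gamma_0$ for all $r$. Choose positive $r_0\in\Gamma_0$ and $r_1\notin\Gamma_0$ such that $h$ is affine on $[r_0,r_1]$. Its slope there must be zero. Hence some $f\in\cN_{r_0}(y)$ minimizes $\Phi$ on $\cN_{r_1}(y)$. Its paths along the 1-cells coarsen to those of $f_0$, so it is admissible.

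Over the Puiseux field, an admissible tame labeling in $\cN_{r_0}(y)$ which minimizes $\Phi$ on $\cN_{r_1}(y)$, with $r_0<r_1$, satisfies the hypothesis of Lemma \ref{lem:fold} after a fine subdivision of the tree. This uses Lemma \ref{lem:tame}. By (V1), the conclusion of Lemma \ref{lem:fold} holds for $f$. Thus its paths along the edges come from maps $f_\Delta:D_\Delta\to T$ for some $\ell$, and by (C2) these maps are isometric on each $I_W$.

We check that they form a chart. Let $W$ be a wall of an interior face $F$, and let $z\in I_W$. The point $z$ is visited by the path of $f$ along some 1-cell of $\partial F$. The wall $W'\subset F$ next to that 1-cell matches the two labels of $z$. By (C1), the coarsening of $z$ lies in the segments of both $W$ and $W'$ for $f_0$. By (C3), $g_W^{-1}g_{W'}$ is a product of holonomies around 1-cells, each congruent to 1 at the coarsened label. So $g_W$ matches the labels of $z$ as well.

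This chart coarsens to $f_0$, so it is admissible and lies in $\cN_r(y)$ for some $r\in\Gamma_0$. It has the same value of $\Phi$ as $f$. Hence it is stable.
\end{proof}

\subsection{The compactification}\label{sec:compact}
Let $\Kbb$ be an algebraic closure of $\Cbb(X)$, and let $g$ represent the generic point of $X$. A \emph{model} is a smooth projective variety $\overline X$ whose function field is a finite extension of $\Cbb(X)$ in $\Kbb$. The Zariski--Riemann space of valuations of $\Kbb/\Cbb$ is the inverse limit of the models. It is quasi-compact, and specialization in it is refinement. A constructible subset is closed if it is stable under specialization, and open if it is stable under generization.

Let $\cZ$ be the set of non-trivial valuations for which $g$ has a stable chart. They satisfy $v(\tr\,u_\varepsilon-2)>0$. By (V3) and Proposition \ref{prop:change}(b), $\cZ$ is constructible and closed. For $v\in\cZ$ with stable chart $f$, define the free $\cO$-modules
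\[L_\varepsilon=\bigcap_{x\in f(I_\varepsilon)}\g_x,\qquad E_v=(E\otimes\Kbb)\cap\bigoplus_\varepsilon L_\varepsilon .\]
Admissibility gives $s\in\mathfrak mE_v$.

By (S1) and Proposition \ref{prop:change}(b), a basis of $E_v$ is also a basis of $E_{v'}$ for each coarsening $v'\in\cZ$. So the valuations for which a given tuple is a basis form a constructible open subset of $\cZ$, and finitely many of these subsets cover $\cZ$. On a sufficiently high model $\overline X$, the set $\cZ$ is the preimage of a closed subset $Z$, and these subsets and bases are defined.

A normal local ring is the intersection of the valuation rings dominating it. Hence the transition matrices between the bases are regular and invertible at the points of $Z$ in the overlaps. They define a holomorphic vector bundle $\cE$ on an analytic neighborhood $U$ of the compact set $Z$. The section $s$ of $\cE$ is holomorphic and vanishes on $Z$.

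\begin{proposition}\label{prop:hol}
After shrinking $U$, the zero set of $s$ is $Z$, and $\psi$ is a holomorphic section of $K_U\otimes\det\cE$. More precisely, each prime divisor $Y$ meeting $Z$ has a chart, for an extension of $\mathrm{ord}_Y$, which satisfies (S2) and
\begin{equation}\label{eqn:order}
1+\mathrm{ord}_Y\,\psi\geq-\chi(S),\qquad 1+\mathrm{ord}_Y\,\psi>0 .
\end{equation}
\end{proposition}
\begin{proof}
Let $Y$ be an irreducible subvariety through a point of $Z$. A valuation $v'$ centered at the generic point of $Y$ has a refinement $v$ centered at that point. Let $f$ be the coarsening of the $v$-stable chart. If $s$ vanishes on $Y$, then $f$ is admissible by \eqref{eqn:cayley}. So $Y\subset Z$ by Proposition \ref{prop:change}(a). This proves the first assertion.

Now let $Y$ be a divisor. The chart $f$ inherits (S2). Both sides of \eqref{eqn:order} are multiplied by the ramification index under a finite extension. We may therefore assume that everything is defined over the discrete valuation ring $\cO$ of $Y$ and its fraction field. Let $t$ be a uniformizer. For a lattice $\Lambda$ in a space with a volume form, let $\nu(\Lambda)$ be the valuation of the volume of a basis. Then $\nu(\g_x)=0$, and the intersection of the $\g_x$ along a geodesic of length $k$ has $\nu=k$.

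\begin{claim}\label{claim4}
With respect to $\epsilon$, we have $\nu(\cE)\leq\sum_\varepsilon|I_\varepsilon|$.
\end{claim}
\begin{proof}
The matrices $U_i$ and $(1+U_i^{-1})^{-1}$ lie in $\mathrm{End}(f(p))$, since they do so for $v$. Hence $\beta$ maps $\bigoplus L_\varepsilon$ into $\bigoplus\g_{f(p)}$, and its image has $\nu\geq0$. The kernel is the lattice of $\cE$, and $\nu$ is additive.
\end{proof}

\begin{claim}\label{claim5}
We have $1+\mathrm{ord}_Y\,\Omega\geq\sum_W|I_W|-\sum_\Delta|D_\Delta|$. The inequality is strict if $S=\emptyset$.
\end{claim}
\begin{proof}
Let $\partial_0=t\,\partial/\partial t,\partial_1,\dots,\partial_N$ be a basis of the vector fields logarithmic along $Y$. The left side is the valuation of the volume of the vectors $\partial_ig$ together with a basis of unit volume of the gauge vectors. We place all these vectors in one lattice.

Consider first the collar. If $\partial_g\neq\emptyset$, its labels are diagonal lattices. We let $\Lambda_\partial=\cO^2$ in the coordinates $\log m_\mu,\log m_\lambda$.

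If $\partial_g=\emptyset$, we allow the collar an upper triangular frame in which $f(*)$ is the standard lattice. The peripheral matrices then have upper right entries $a_\delta=(m_\delta-m_\delta^{-1})z\in\cO$ for some $z$. This adds a factor $dz$ to the volume form and a vector $\partial/\partial z$ to the gauge vectors, and leaves $\Omega$ unchanged. If $z\in\cO$, we use the coordinates $(m_\mu,m_\lambda,z)$. Otherwise $m_\mu,m_\lambda\equiv\pm1$, and we use $(a_\mu,a_\lambda,1/z)$. In either case the coordinates lie in $\cO$, the volume form is a unit, and the gauge vectors are regular. We let $\Lambda_\partial=\cO^3$.

For a vertex $x=[A\cO^2]$ and a logarithmic vector field $\partial$, let $c_x\in\g/\g_x$ be the class of the traceless part of $(\partial A)A^{-1}$. It is independent of $A$, and it vanishes for the labels of the collar. Adjacent vertices are given by $A$ and $A\,\mathrm{diag}(1,t)$, so their classes have a common representative. With $a_W=(\partial g_W)g_W^{-1}$, we have
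\begin{equation}\label{eqn:tangent}
a_W\equiv c_{g_Wx}-\mathrm{Ad}_{g_W}c_x \pmod{\g_{g_Wx}}\quad\textrm{for all }x\in f(I_W).
\end{equation}

Choose the frame of each tetrahedron so that one of its labels is the standard lattice. Let $C_\Delta$ be the module of families $(c_x)$, indexed by the vertices of $f_\Delta(D_\Delta)$, which vanish at that label and have common representatives at adjacent vertices. Each step in the tree contributes length one, so $C_\Delta$ has length at most $|D_\Delta|$.

Let $\Lambda$ consist of the tangent vectors whose collar part lies in $\Lambda_\partial$ and which satisfy \eqref{eqn:tangent} for some $c\in\bigoplus C_\Delta$. Those with $c=0$ form a lattice with $\nu=\sum|I_W|$. Hence $\nu(\Lambda)\geq\sum|I_W|-\sum|D_\Delta|$. The lattice $\Lambda$ contains each $\partial_ig$. It also contains the standard gauge vectors, which correspond to constant families. This proves the inequality.

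If $S=\emptyset$, all labels are standard and all coordinates lie in $\cO$. So $\partial_0g\in t\Lambda$, and the inequality is strict.
\end{proof}

Since $\mathrm{ord}_Y\psi=\mathrm{ord}_Y\Omega-\nu(\cE)$, the two claims and \eqref{eqn:chi} give the first inequality in \eqref{eqn:order}. The second follows from (S2) if $S\neq\emptyset$, and from Claim \ref{claim5} otherwise. Thus $\psi$ has no polar divisor meeting $Z$.
\end{proof}

\subsection{A proof of Theorem \ref{thm:main}}\label{sec:proof1}
Complete $\gamma$ to a basis $\gamma,\delta$ of $\pi_1(\partial M)$, and write $m=m_\gamma$ and $l=m_\delta$. Take the model so high that $m$ and $l$ are morphisms to $\Pbb^1$, and that $\overline X$ has a morphism $\pi$ onto a compactification of $X$.

Choose a Hermitian metric on $\cE$, and let $\sigma=\langle\,\cdot\,,s\rangle/|s|^2$ on $U\setminus Z$. Let $\varrho$ be a smooth function with compact support in $U$, equal to 1 near $Z$. Contracting $\det\cE^*$ with $\det\cE$, we obtain a smooth $(N+1,N)$-form on $\overline X$,
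\[\Psi=\bar\partial\varrho\wedge\big\langle\sigma\wedge(\bar\partial\sigma)^{N-1},\psi\big\rangle .\]
Since $\bar\partial\sigma$ annihilates $s$, we have $(\bar\partial\sigma)^N=0$. So $\bar\partial\Psi=0$ by Proposition \ref{prop:hol}. The current $m_*\Psi$ is therefore a holomorphic 1-form on $\Pbb^1$, and hence zero. We now compute it near a generic point.

First, $m$ takes finitely many values on $Z\cap l^{-1}\{0,\infty\}$. Otherwise $m$ is non-constant on a curve in this set. Take a valuation centered at the generic point of the curve, and refine it to a valuation $v$ centered at a zero of $m$ on the curve. Then $v\in\cZ$, and $0<k\,v(m)<|v(l)|$ for all $k\geq1$. This contradicts (S3).

So for generic $x$, a valuation centered on $Z\cap m^{-1}(x)$ has $\partial_g=\emptyset$. We may take its residue field to be $\Cbb$. By Lemma \ref{lem:const}, after a gauge transformation $g$ reduces to a representation of $\pi_1(M)$ which does not preserve an eigenline of $\gamma$. As $x\neq\pm1$, it is non-abelian. By hypothesis it is a $\gamma$-regular zero of $s$ in $X$.

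Conversely, by the same lemma, every valuation centered at a zero of $s$ in $X$ lies in $\cZ$, and $E_v$ is the lattice given by $E$. Thus over a small disc around $x$, the set $Z$ is the preimage under $\pi$ of the zero set of $s$, and $\cE=\pi^*E$ near it. We choose the metric and $\varrho$ to be pulled back from $X$ there. The Bochner--Martinelli formula on the fibers of $m$ \cite[Chapter 5]{GH} and Lemma \ref{lem:residue} give
\begin{equation}\label{eqn:push}
m_*\Psi=\kappa'\,\deg\pi\sum_{\chi_\rho\in\tr_\gamma^{-1}(x+x^{-1})}\frac{1}{\Tbb_\gamma(\chi_\rho)}\,\frac{dx}{x}
\end{equation}
for a constant $\kappa'\neq0$. Each character occurs once, because $x$ selects its eigenline. Since $m_*\Psi=0$, the theorem follows. \qed

\subsection{A proof of Theorem \ref{thm:main2}}\label{sec:proof2}
We keep the notation above, with $\gamma=p/q$. Fix a Euclidean norm on $H_1(\partial M;\mathbb R)$, and write $2\delta=\tau\gamma+\zeta$ with $\zeta\perp\gamma$. Then $|\zeta|=O(1/|\gamma|)$. Choose an integer $k$ with $0\leq\tau+k\leq1$, and put
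\[Q=l^2m^k-2+l^{-2}m^{1-k}.\]
For a divisor $Y$ as in Proposition \ref{prop:hol}, the orders of the eigenvalues of the boundary edges are at most $|S|$ in absolute value. Hence
\[\mathrm{ord}_Y\,Q\geq\min(0,\mathrm{ord}_Y\,m)-O(1/|\gamma|)\,|S| .\]
Let $\gamma$ be long. By (S2) and \eqref{eqn:order}, the poles of $Q\psi$ near $Z$ are then bounded by those of $m$. Taking the support of $\varrho$ small, we see that $m_*(Q\Psi)$ is a 1-form on $\Pbb^1$ with at most one simple pole. So it is zero. We evaluate it at $m=1$.

We may assume that $\gamma$ is not a boundary slope. Since $M$ is small, it has finitely many irreducible characters with all peripheral traces $\pm2$ \cite{CS}. None of them is central on the meridian, so each kills at most one slope. We exclude these slopes too.

By (S3) and Lemma \ref{lem:const}, each point of $Z\cap m^{-1}(1)$ gives a representation $\rho$ which does not preserve a peripheral eigenline. It is non-abelian, because the meridian generates $H_1(M)$. It is irreducible by Remark \ref{rmk:red} and the hypothesis on the Alexander polynomial. There are two kinds of points.

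Suppose $l\neq\pm1$. Then $\rho(\gamma)=1$, so $\rho$ is one of the finitely many irreducible representations of $S^3_{p/q}(K)$, up to conjugacy. Each of them occurs with two eigenlines. By the Mayer--Vietoris sequence, $\rho$ is $\gamma$-regular and
\[\Tbb(\chi_\rho)=\pm\,\Tbb_\gamma(\chi_\rho)/(l-l^{-1})^2,\]
with a sign independent of $\rho$; see \cite[Chapter 4]{Por}. Since $Q=(l-l^{-1})^2$ at $m=1$, the computation of \eqref{eqn:push} shows that these points contribute a non-zero multiple of $\sum1/\Tbb(\chi_\rho)$.

Suppose $l=\pm1$. Then $\rho(\gamma)$ is a non-trivial parabolic. In the notation of Claim \ref{claim5}, $a_\gamma$ is a unit for the valuations centered at the point. So $(l-l^{-1})/(m-m^{-1})=a_\delta/a_\gamma$ is regular there, and therefore so is $Q/(m-1)$. These points form a compact set disjoint from the previous one. Their contribution to $m_*(Q\Psi)$ near $m=1$ is $m-1$ times a holomorphic form, which vanishes at $m=1$.

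Hence $\sum1/\Tbb(\chi_\rho)=0$. \qed

\end{document}
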